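\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of normalized solutions to Born-Infeld problems]
{Global existence and stability near normalized solutions to Born-Infeld and quasilinear problems}
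\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation in $\R^3$ with the Born-Infeld operator and a focusing nonlinearity which is cubic or a higher odd power, and hence mass supercritical. We prove that small, regular, radial perturbations of any energy minimizer with prescribed mass generate global classical solutions, which stay close to its orbit for all times. This follows from a theorem on a large class of quasilinear Hamiltonian Schr\"odinger equations: a radial solution cannot become singular while it remains $L^2$-close to a bounded family of smooth profiles. No spectral assumption on the linearized equation is made.
\end{abstract}

\maketitle

\section{Introduction}

Born and Infeld \cite{BI} modified Maxwell's equations so that an electrostatic field cannot exceed a fixed value, and in this way gave the point charge a finite energy. The electrostatic part of their theory is governed by the operator
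\[
\Qc(u)=-\dv\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big),
\]
which also describes the mean curvature of spacelike graphs in Lorentz-Minkowski space. Finite energy solutions of $\Qc(u)=g(u)$ have been found by variational methods in \cite{BIM,BDD,BIMM,MP}.

Baldelli, Mederski and Pomponio \cite{BMP} began the study of {\em normalized solutions}, that is, of the problem
\begin{equation}\label{stat}
\Qc(u)=|u|^{p-2}u-\lambda u\quad\text{in }\R^N,\qquad \int_{\R^N}|u|^2\,dx=\rho^2,
\end{equation}
where $\rho$ is given and $\lambda$ is unknown. They solved it for $2<p<2+4/N$, for $\Qc$ and related operators, and left the $L^2$-supercritical case open. That case was recently treated by Mederski and Zeng \cite{MZ1,MZ2}. The gradient constraint keeps the energy bounded from below at fixed mass, and for $p>2+4/N$ a minimizer exists exactly when the mass reaches a threshold. See \cite{BaI} for the $(2,q)$-Laplacian.

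The reason for prescribing the mass is dynamical. A solution of \eqref{stat} gives a standing wave $e^{i\lambda t}u$ of
\begin{equation}\label{BIS}
i\psi_t=\Qc(\psi)-|\psi|^{p-2}\psi,
\end{equation}
and since the work of Cazenave and Lions \cite{CL} one expects minimizers to be stable. In the supercritical case this would mean that the Born-Infeld operator prevents collapse. Indeed, with $-\Delta$ in place of $\Qc$, $N=3$ and $p=4$, arbitrarily small radial perturbations of the ground state blow up in finite time \cite{BC}.

The argument of \cite{CL}, however, says nothing about how long a solution exists. The local theory of quasilinear Schr\"odinger equations \cite{FI,KPV,LP,MMT} needs more derivatives than the energy controls, and global results such as \cite{BHS,IT} concern small data. For this reason stability theorems in the quasilinear setting, like that of Colin, Jeanjean and Squassina \cite{CJS}, hold only up to an unknown lifespan, and in \cite{MZ1} equation \eqref{BIS} appears only as a formal motivation. We know of no earlier proof that solutions starting near a standing wave of these equations are global.

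We give such a proof for radial data in the physical dimension $N=3$. Let $p\ge4$ be an even integer, let $\ell\in\{1,+\infty\}$, and consider
\begin{equation}\label{Pa}\tag{$\mathcal S_a$}
\begin{cases}
i\psi_t=-\dv\big(a(|\nabla\psi|^2)\nabla\psi\big)-|\psi|^{p-2}\psi&\text{in }\R\times\R^3,\\
\psi(0)=\psi_0,
\end{cases}
\end{equation}
where
\begin{enumerate}[label=(a\arabic*),start=0]
\item $a:[0,\ell)\to\R$ is of class $\cC^\infty$ and $a(0)=1$;
\item if $\ell=1$, then $a(s)\to+\infty$ as $s\to1^-$; if $\ell=+\infty$, then $a(s)\ge c_0s^{(q-2)/2}$ for some $c_0>0$ and $q>\max\{3,3p/5\}$;
\item $a$ is nondecreasing.
\end{enumerate}
The operator $\Qc$ corresponds to $a(s)=(1-s)^{-1/2}$. The $(2,q)$-Laplacian is included if $q\ge4$ is even and $p<5q/3$.

Let $H^s_r$ be the space of radial functions in $H^s(\R^3;\CC)$. Set $j(\xi)=\frac12\int_0^{|\xi|^2}a(s)\,ds$ for $|\xi|\le\ell$ and $j(\xi)=+\infty$ otherwise. The energy is
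\[
E(\psi)=\Psi(\psi)-\frac1p\|\psi\|_p^p,\qquad \Psi(\psi)=\int_{\R^3}j(\partial_r\psi)\,dx .
\]
We denote by $\cG_\rho$ the set of {\em ground states}, namely of minimizers for
\[
m(\rho):=\inf_{S_\rho}E,\qquad S_\rho:=\{\psi\in H^1_r:\ \Psi(\psi)<+\infty,\ \|\psi\|_2=\rho\}.
\]
For an integer $s\ge30$, a {\em solution of class $H^s$} is a classical solution which is locally bounded in time with values in $H^s_r$, is continuous with values in $H^{s-1}_r$, and satisfies $\|\nabla\psi(t)\|_\infty<\ell$. If no class is mentioned, then $s=30$. We have not tried to lower this number.

\begin{theorem}\label{main}
Assume {\rm(a0)--(a2)} and let $p\ge4$ be even. There is $\rho_*>0$ such that $\cG_\rho\ne\emptyset$ if and only if $\rho\ge\rho_*$. Let $\rho\ge\rho_*$, $u\in\cG_\rho$ and $M,\eps>0$. Then there is $\delta>0$ such that, for every radial $\psi_0$ with
\[
\|\psi_0\|_{H^{30}}\le M,\qquad\|\psi_0-u\|_2\le\delta,
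\]
the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{Pa} has a unique solution defined for all $t\in\R$. It conserves mass and energy, $\sup_t\|\nabla\psi(t)\|_\infty<\ell$, and it is of class $H^s$ whenever $\psi_0\in H^s$, $s\ge30$.
\item We have
\[
\sup_{t\in\R}\ \inf_{v\in\cG_\rho}\Big(\|\psi(t)-v\|_{H^1}+\max_{0\le l\le6}\|\partial_r^l(\psi(t)-v)\|_\infty\Big)\le\eps .
\]
\item If $a$ is real analytic, and in particular for the Born-Infeld equation \eqref{BIS}, then {\rm(ii)} holds with $\cG_\rho$ replaced by the orbit $\{e^{i\theta}u:\theta\in\R\}$.
\end{enumerate}
\end{theorem}

For $\Qc$, the assertion on $\rho_*$ is due to \cite{MZ1,MZ2}; our contribution is (i)--(iii). Nonradial data, other dimensions, and nonsmooth powers, among them the subcritical ones of \cite{BMP}, remain open.

The main step holds for a much wider class of equations and does not involve minimizers. We identify $\CC$ with $\R^2$ and consider, for radial $\psi$, the {\em quasilinear problem} with Hamiltonian $\int_{\R^3}h(\psi,\partial_r\psi)\,dx$:
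\begin{equation}\label{Ph}\tag{$\mathcal S_h$}
i\psi_t=-\Big(\partial_r+\frac2r\Big)h_\xi(\psi,\partial_r\psi)+h_\zeta(\psi,\partial_r\psi),\qquad\psi(0)=\psi_0 .
\end{equation}
Here $h_\zeta,h_\xi$ are the real gradients of a smooth real function $h(\zeta,\xi)$ on $\CC\times\{|\xi|<\ell\}$, and
\begin{enumerate}[label=(h\arabic*),start=0]
\item $h(\zeta,-\xi)=h(\zeta,\xi)=h(e^{i\theta}\zeta,e^{i\theta}\xi)$ for all $\theta\in\R$;
\item the $2\times2$ matrix $h_{\xi\xi}$ is positive definite;
\item $h(\zeta,\xi)=\frac12|\xi|^2+O(|\zeta|^4+|\xi|^4)$ near the origin.
\end{enumerate}
Besides \eqref{Pa}, this covers the superfluid film equation $i\psi_t+\Delta\psi+\psi\Delta|\psi|^2+|\psi|^2\psi=0$ studied in \cite{CJS}, for which $h=\frac12|\xi|^2+(\Re\bar\zeta\xi)^2-\frac14|\zeta|^4$.

\begin{theorem}\label{mainh}
Assume {\rm(h0)--(h2)}. Let $M>0$ and let $\cK\subset H^{30}_r$ be a bounded set with $\sup_{v\in\cK}\|\nabla v\|_\infty<\ell$. There are $\delta_0,C>0$ with the following property. If $\psi_0\in H^{30}_r$ and
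\[
\|\psi_0\|_{H^{30}}\le M,\qquad\dist_{L^2}(\psi_0,\cK)<\delta\le\delta_0,
\]
then the solution of \eqref{Ph} exists up to and including the first time at which $\dist_{L^2}(\psi(t),\cK)=\delta$, and for all $t\ge0$ if there is no such time. On this interval
\begin{equation}\label{concl}
\|\jb x^{-5/9}\psi(t)\|_{H^{28}}\le C,\qquad
\max_{0\le l\le6}\|\partial_r^l(\psi(t)-v)\|_\infty\le C\|\psi(t)-v\|_2^{5/7}\quad\text{for all }v\in\cK .
\end{equation}
\end{theorem}

Thus, for radial data, stability of such a set $\cK$ during the lifespan implies that the lifespan is infinite.

The usual way to global existence would be to prove that the perturbation decays. This needs information on the eigenvalues and resonances of the linearized equation, which is not available for \eqref{BIS}. We prove no decay, and we allow the $H^{30}$-norm to grow. The point is that high frequencies produced near the origin leave and essentially do not return. We write $r\psi$ as a function on the line, separate its right- and left-moving parts, and use a weighted momentum in which a source acting at time $t$ is seen at a later time $t_0$ with the factor $(1+t_0-t)^{-10/9}$. This factor is integrable, so we gain half a derivative with a constant {\em independent of time}. Interpolation with the $L^2$-distance from $\cK$ then closes the argument.

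The ingredients have well-known relatives. Monotone weights go back to Kato \cite{Ka}, and moving ones are used for KdV equations in \cite{ILP,MM}. The exponential weight which absorbs first order terms follows Doi \cite{Doi}. Diagonalization, gauge factors and artificial viscosity are standard in the local theory \cite{FI,KPV,LP}. For the radial semilinear cubic equation, Tao \cite{Tao} showed that the nonradiating part of a bounded solution is asymptotically smooth.

Section \ref{prel} contains the reduction to the line and two lemmas. In Section \ref{loc} we diagonalize \eqref{Ph} and solve it locally in time. Section \ref{unif} proves the uniform estimate and Theorem \ref{mainh}, and Section \ref{BIsec} proves Theorem \ref{main}.

\section{Preliminaries}\label{prel}

We write $\jb x=(1+|x|^2)^{1/2}$, $\zeta\cdot\xi=\Re\bar\zeta\xi$, and $\jb{\cdot,\cdot}$ for the real scalar product of $L^2$. The matrix of multiplication by $i$ is $J$. We fix
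\[
\sigma(x)=\jb x^{-5/9},\qquad I_k=[2k-1,2k+1]\quad(k\in\mathbb Z).
\]
A radial function $\psi$ is regarded as an even function of $x\in\R$, primes denote $x$-derivatives, and we always set
\[
\phi=x\psi .
\]
Up to a constant factor, $\psi\mapsto\phi$ is an isometry of $H^s_r$ onto the odd functions in $H^s(\R)$. Norms of $\phi$, and of the functions $z,w$ introduced later, are taken on the line. For $l\ge1$,
\begin{equation}\label{hardy}
\phi^{(l)}=x\psi^{(l)}+l\psi^{(l-1)},\qquad \jb k\,\|\psi\|_{H^{l-1}(I_k)}\le C_l\|\phi\|_{H^l(I_k)} .
\end{equation}
The inequality is clear for $k\ne0$. For $k=0$ it follows from $\psi(x)=\int_0^1\phi'(\theta x)\,d\theta$.

The coefficients of the equation will be controlled by
\[
\|\psi\|_*=\max_{0\le l\le6}\|\sigma^{-3/2}\psi^{(l)}\|_\infty,\qquad
[\psi]=\|\psi\|_*+\big(\ell-\|\psi'\|_\infty\big)^{-1}.
\]
The last term is $0$ if $\ell=+\infty$, and we set $[\psi]=+\infty$ if $\|\psi'\|_\infty\ge\ell$.

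\begin{lemma}\label{interp}
For $\psi\in H^{28}_r$ we have $\|\psi\|_*\le C\|\phi\|_2^{5/7}\|\sigma\phi\|_{H^{28}}^{2/7}$.
\end{lemma}

\begin{proof}
By Sobolev's inequality, \eqref{hardy} and interpolation on $I_k$,
\begin{equation}\label{c6}
\|\psi\|_{\cC^6(I_k)}\le C\jb k^{-1}\|\phi\|_{H^8(I_k)}\le C\jb k^{-1+\frac59\cdot\frac27}\|\phi\|_2^{5/7}\|\sigma\phi\|_{H^{28}}^{2/7}.
\end{equation}
It remains to note that $\sigma^{3/2}=\jb x^{-5/6}$ and $10/63<1/6$.
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,+\infty)$. For $\Lambda\ge1$ let $P_\Lambda$ be the Fourier multiplier with symbol $\chi(\eta/\Lambda)$. Since $\chi'\in\cC_0^\infty$, the product of $x$ and the convolution kernel of $P_1$ is a Schwartz function $\kappa$. Hence the commutator $[f,P_\Lambda]=fP_\Lambda-P_\Lambda f$ has the kernel
\begin{equation}\label{kernel}
\kappa\big(\Lambda(x-y)\big)\int_0^1f'\big(y+\theta(x-y)\big)\,d\theta .
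\end{equation}
We call a smooth $\omega>0$ an {\em admissible weight} with constant $C_0$ if
\[
|\omega'|+|\omega''|\le C_0\omega,\qquad\omega(x)\le C_0\jb{x-y}^{C_0}\omega(y)\quad\text{for all }x,y .
\]
Translates, sums, products and real powers of admissible weights are admissible, with controlled constants.

\begin{lemma}\label{weights}
Let $\omega$ be admissible with constant $C_0$. There are $C,\Lambda_0$, depending only on $C_0$, such that $\|\omega P_\Lambda w\|_2\le C\|\omega w\|_2$ for all $w$. If moreover $\omega$ is bounded, $\Lambda\ge\Lambda_0$, $w\in H^1(\R)$ and $P_\Lambda w=w$, then
\begin{equation}\label{bern}
\|\omega w\|_2\le\frac4\Lambda\|\omega w'\|_2,\qquad
\|\omega w\|_{H^{1/2}}^2\le2\Im\int_\R\omega^2\bar ww'\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\omega w$ and $e=[\omega,P_\Lambda]w$. By \eqref{kernel} and Young's inequality,
\[
\Lambda\|e\|_2+\|e'\|_2\le C\|f\|_2 .
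\]
This gives the first assertion. If $P_\Lambda w=w$, then $e=f-P_\Lambda f$, so $\hat f=\hat e$ on $(-\infty,\Lambda]$. For large $\Lambda$ it follows that $\int_\Lambda^\infty|\hat f|^2\ge\frac12\|f\|_2^2$. Thus $\Lambda\|f\|_2\le2\|f'\|_2\le2\|\omega w'\|_2+2C_0\|f\|_2$, which proves the first inequality in \eqref{bern}. The second one follows from
\[
\Im\int\omega^2\bar ww'=\int\eta|\hat f|^2\ge\int|\eta||\hat f|^2-2\|e\|_2\|e'\|_2
\ge\frac12\int|\eta||\hat f|^2+\Big(\frac\Lambda4-\frac C\Lambda\Big)\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Problem \texorpdfstring{\eqref{Ph}}{(Sh)}: local existence}\label{loc}

In this section and the next we assume (h0)--(h2). Let $Q=h_\xi$, $V=h_\zeta$, $B=h_{\xi\xi}$ and $Y=D_\zeta h_\xi$, all evaluated at $(\psi,\psi')$. By (h0), $V$ and $B$ are even in $x$, while $Q$ and $Y$ are odd. Problem \eqref{Ph} is the case $\eps=0$ of
\begin{equation}\label{line}
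\phi_t=i\cN(\phi)-\eps\phi^{(4)},\qquad\cN(\phi):=xQ'+2Q-xV .
\end{equation}
We have $\cN(\phi)=B\phi''+2(Q-B\psi')+Y(\phi'-\psi)-xV$. Also, $xV$ is a combination of $x\psi=\phi$ and $x\psi'=\phi'-\psi$ whose coefficients are smooth in $(\psi,\psi')$. So, by \eqref{hardy}, for $s\ge30$ the map $\cN$ is locally Lipschitz from the odd $\phi\in H^s$ with $\|\psi'\|_\infty<\ell$ into the odd functions of $H^{s-2}$. The bounds depend only on $\|\phi\|_{H^s}$ and $[\psi]$.

The matrix $B$ does not commute with $J$ in general. The next lemma nevertheless produces a scalar equation.

\begin{lemma}\label{normal}
Let $n\ge28$ and $\eps\in[0,1]$. Let $\phi$ be an odd solution of \eqref{line} with values in $H^{n+2}$ (in $H^{n+4}$ if $\eps>0$) such that $[\psi(t)]\le K$. Put $S=B^{1/2}$ and $c=\det S$. There are a real $2\times2$ matrix $U$ and a complex function $b$, both smooth functions of $(\psi,\psi',\psi'')$, such that $C^{-1}\le S\le C$,
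\begin{equation}\label{coef}
\sum_{l=1}^3\big(|S^{(l)}|+|c^{(l)}|\big)+\sum_{l=0}^2\big(|U^{(l)}|+|b^{(l)}|\big)+|S_t|+|c_t|+|U_t|+|b_t|\le C\sigma^3,
\end{equation}
and $z:=S\phi^{(n)}+US\phi^{(n-1)}$ satisfies
\begin{gather}
z_t=i(cz')'+ibz'+F-\eps\big(S\phi^{(n+4)}+US\phi^{(n+3)}\big),\label{eqz}\\
\|F\|_{L^2(I_k)}\le C\sigma(k)^3\|\phi\|_{H^n(I_k)}\quad\text{for all }k\in\mathbb Z.\label{rem}
\end{gather}
The constant $C$ depends only on $h$, $K$ and $n$.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to terms which satisfy \eqref{rem}.

{\em Step 1:} with $B_1=(n+1)B'+Y-Y^T$, we have
\begin{equation}\label{top}
\cN(\phi)^{(n)}\equiv B\phi^{(n+2)}+B_1\phi^{(n+1)} .
\end{equation}
Indeed $\cN(\phi)^{(n)}=xQ^{(n+1)}+(n+2)Q^{(n)}-xV^{(n)}-nV^{(n-1)}$. For $l\ge n-1$, the chain rule and (h2) give
\begin{align*}
Q^{(l)}&=B\psi^{(l+1)}+(lB'+Y)\psi^{(l)}+O(\sigma^3)\psi^{(l-1)}+\cdots,\\
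V^{(l)}&=Y^T\psi^{(l+1)}+O(\sigma^3)\psi^{(l)}+\cdots,
\end{align*}
where the dots contain only derivatives of lower order than those displayed. Using the identity in \eqref{hardy}, we obtain
\[
\cN(\phi)^{(n)}=B\phi^{(n+2)}+B_1\phi^{(n+1)}+B_2\psi^{(n)}+R .
\]
Here $B_2$ is the sum of $xO(\sigma^3)$ and a linear combination of $B',Y,Y^T$. These three matrices are odd in $x$, and they are $O(\sigma^3)$ together with their first derivatives. Hence $|B_2|\le C|x|\sigma^3$, and $B_2\psi^{(n)}\equiv0$ by \eqref{hardy}.

The term $R$ is a finite sum of multilinear expressions
\[
x^\iota\,\Gamma(\psi,\psi')\big[\psi^{(l_1)},\dots,\psi^{(l_d)}\big],\qquad\iota\in\{0,1\},\quad1\le l_i\le n-1,\quad\sum_i(l_i-1)\le n+1,
\]
with $d\ge1$. The quadratic part of $h$ does not contribute to $R$, so $|\Gamma|\le C(\sigma^{3/2})^{\max\{3-d,0\}}$. If at most one $l_i$ exceeds $4$, we estimate a factor of highest order in $L^2(I_k)$ and the others in $L^\infty(I_k)$. Otherwise $\sum_{l_i>4}(l_i-4)\le n-5$, and to the factors with $l_i>4$ we apply, with $f=\psi^{(4)}$, the Gagliardo-Nirenberg-Moser inequality
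\[
\big\||f^{(m_1)}|\cdots|f^{(m_{d'})}|\big\|_{L^2(I_k)}\le C\|f\|_{L^\infty(I_k)}^{d'-1}\|f\|_{H^{m_1+\dots+m_{d'}}(I_k)} .
\]
In both cases the $L^2(I_k)$-norm of the expression is at most $C\sigma(k)^3\jb k\|\psi\|_{H^{n-1}(I_k)}$. By \eqref{hardy}, $R\equiv0$, and \eqref{top} is proved. The same computation with $n-1$ derivatives gives $\cN(\phi)^{(n-1)}\equiv B\phi^{(n+1)}$.

{\em Step 2:} the coefficients. Define
\[
W=(SJB_1-2cJS'-c'JS)S^{-1},\qquad W_\pm=\tfrac12(W\mp JWJ),\qquad U=\frac1{2c}W_-J .
\]
The matrix $W_+$ commutes with $J$, so it is the multiplication by a complex number, which we call $ib$. The matrices $W_-$ and $U$ anticommute with $J$, whence
\begin{equation}\label{homol}
W+c(UJ-JU)=W+2cUJ=W_+ .
\end{equation}
By (h1) and (h2), $S-\mathrm{Id}$ and $c-1$ are smooth functions of $(\psi,\psi')$, $U$ and $b$ are smooth functions of $(\psi,\psi',\psi'')$, and all four vanish to second order at the origin. Moreover
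\[
\psi_t=i(Q'-V)-\eps\psi^{(4)}+\frac{2iQ-4\eps\psi'''}{x},
\]
where the numerator is odd. Thus $|\psi_t|+|\psi_t'|+|\psi_t''|\le C\sigma^{3/2}$, and \eqref{coef} follows.

{\em Step 3:} the equation. A symmetric $2\times2$ matrix satisfies $SJS=(\det S)J$, so $SJB=cJS$. By Step 1 and \eqref{coef},
\begin{align*}
z_t+\eps\big(S\phi^{(n+4)}+US\phi^{(n+3)}\big)&\equiv cJS\phi^{(n+2)}+(SJB_1+cUJS)\phi^{(n+1)},\\
i(cz')'&\equiv cJS\phi^{(n+2)}+J(2cS'+c'S+cUS)\phi^{(n+1)} .
\end{align*}
By \eqref{homol}, the difference of the right-hand sides is $W_+S\phi^{(n+1)}\equiv ibz'$.
\end{proof}

In what follows, $[0,T]$ means $[0,+\infty)$ when $T=+\infty$.

\begin{proposition}\label{local}
Solutions of \eqref{Ph} are unique and conserve the mass and the Hamiltonian. If $s\ge30$, $\psi_0\in H^s_r$ and $[\psi_0]<K$, then there are $T\in(0,+\infty]$ and a solution of class $H^s$ on $[0,T]$ such that $[\psi(t)]\le K$, and $[\psi(T)]=K$ if $T<+\infty$.
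\end{proposition}

\begin{proof}
Denoting the Hamiltonian by $E$, the equation reads $\jb{i\psi_t,v}=E'(\psi)[v]$. The choices $v=\psi_t$ and $v=i\psi$, with (h0), give the conservation laws. If $d=\psi_1-\psi_2$ is the difference of two solutions, then $\jb{id_t,v}=\mathfrak q(d,v)$ with the symmetric form $\mathfrak q=\int_0^1E''(\psi_2+\theta d)\,d\theta$. Hence
\[
\mathfrak q(d,d_t)=0,\qquad\frac{d}{dt}\|d\|_2^2=2\mathfrak q(d,id).
\]
On compact time intervals, $\mathfrak q$ and its time derivative are bounded forms on $H^1_r$. By (h1), $\mathfrak q(d,d)+C\|d\|_2^2$ is equivalent to $\|d\|_{H^1}^2$ for large $C$. Gronwall's lemma, applied to this quantity, gives uniqueness.

Let now $\eps\in(0,1]$. Then \eqref{line} is a semilinear parabolic equation. The contraction principle gives an odd solution $\phi_\eps$ with datum $x\psi_0$, continuous in $H^s$ and with values in $H^\infty$ for $t>0$. It can be continued while $\|\phi_\eps\|_{H^s}$ and $[\psi_\eps]$ stay bounded. Let $[0,T_\eps)$ be the largest interval on which it exists with $[\psi_\eps]<K$. We apply Lemma \ref{normal} there with $n=s$, dropping the index $\eps$, and set
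\[
\Theta=\exp\int_0^x\frac{\Re b}{c}\,dy .
\]
Since $\sigma^3$ is integrable, $\Theta^{\pm1},\Theta',\Theta''$ and $\Theta_t$ are bounded by a constant depending only on $h,K,s$. The choice of $\Theta$ cancels the terms containing $\Im\bar zz'$, and we get
\[
\frac12\frac d{dt}\int\Theta|z|^2=\frac12\int\big(\Theta_t+(\Theta\Im b)'\big)|z|^2+\int\Theta z\cdot F
-\eps\int\Theta z\cdot\big(S\phi^{(s+4)}+US\phi^{(s+3)}\big).
\]
After integrating by parts, the last term is at most
\[
-\eps\int\Theta|S\phi^{(s+2)}|^2+C\eps\|\phi\|_{H^{s+2}}\|\phi\|_{H^{s+1}}\le C\|\phi\|_{H^s}^2 .
\]
Furthermore $\|\phi\|_2$ is nonincreasing, and $\int\Theta|z|^2+\|\phi\|_2^2$ is equivalent to $\|\phi\|_{H^s}^2$. Therefore
\[
\|\phi_\eps(t)\|_{H^s}\le Ce^{Ct}\|\psi_0\|_{H^s}\quad\text{on }[0,T_\eps),
\]
with $C$ independent of $\eps$. In particular, if $T_\eps$ is finite, the solution extends to $T_\eps$ and $[\psi_\eps(T_\eps)]=K$. In that case we let $\phi_\eps$ be constant in time after $T_\eps$.

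On bounded time intervals the functions $\phi_\eps$ are bounded in $H^s$ and uniformly Lipschitz in $H^{s-4}$. Along a sequence $\eps\to0$ we thus have $T_\eps\to T\in[0,+\infty]$ and $\phi_\eps\to\phi$ in $H^{s-1}_{loc}$, locally uniformly in time. By the first inequality in \eqref{c6}, $|\psi_\eps^{(l)}|\le C\jb x^{-1}$ for $l\le6$, so the convergence also holds in $\|\cdot\|_*$. Hence $[\psi]\le K$, with equality at $T$ if $T$ is finite; in particular $T>0$. The limit solves \eqref{Ph} on $[0,T]$. It is locally bounded in $H^s$ and locally Lipschitz in $H^{s-2}$, and hence continuous in $H^{s-1}$.
\end{proof}

\section{Problem \texorpdfstring{\eqref{Ph}}{(Sh)}: estimates uniform in time}\label{unif}

The following linear estimate is the core of the paper. The coefficients are neither small nor convergent in time, and the source is only bounded in time.

\begin{proposition}\label{key}
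Let $K\ge1$, $0<T<+\infty$, and let $c$ be real and $b$ complex on $[0,T]\times\R$, with
\[
K^{-1}\le c\le K,\qquad\sum_{l=1}^3|c^{(l)}|+\sum_{l=0}^2|b^{(l)}|\le K\sigma^3 .
\]
If $z\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$ solves $z_t=i(cz')'+ibz'+F$, then
\[
\sup_{[0,T]}\|\sigma z\|_{H^{1/2}}\le C\mathcal A,\qquad
\mathcal A:=\|z(0)\|_{H^1}+\sup_{[0,T]}\big(\|\sigma^{-2}F\|_2+\|\sigma z\|_2\big),
\]
where $C$ depends on $K$ but not on $T$.
\end{proposition}

\begin{proof}
Fix $t_0\in[0,T]$. Constants $C$ depend only on $K$, and constants $C_\Lambda$ also on a number $\Lambda$, which will be chosen in terms of $K$.

{\em Step 1:} the right-moving part. Let $P=P_{2\Lambda}$ and $w=Pz$. Then $P_\Lambda w=w$ and
\[
w_t=i(cw')'+ibw'+G,\qquad G=PF-i[c,P]z''-i[c'+b,P]z' .
\]
We use \eqref{kernel} and integrate by parts in $y$ to remove the derivatives from $z$. This involves only $c',c'',c''',b',b''$. It shows that both commutator terms are bounded by $C_\Lambda\sigma(x)^3\int\jb{x-y}^{-3}|z(y)|\,dy$. Together with Lemma \ref{weights}, this yields
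\begin{equation}\label{G}
\|\sigma^{-2}G(t)\|_2\le C_\Lambda\mathcal A .
\end{equation}

{\em Step 2:} the weight. For $0\le t\le t_0$ define
\[
\Omega(t,x)=\mu(x+t_0-t)\,\nu(x),\qquad\mu(y)=\int_y^\infty\jb\tau^{-19/9}d\tau,\qquad
\nu(x)=\exp\Big(-2K^2\int_0^x\sigma^2\Big).
\]
Since $\sigma^2=\jb x^{-10/9}$ is integrable, $C^{-1}\le\nu\le C$. The function $\mu(y)$ is comparable to $(1+\max\{y,0\})^{-10/9}$. We have
\[
\Omega_t=\jb{x+t_0-t}^{-19/9}\nu,\qquad-\Omega'=\Omega_t+2K^2\sigma^2\Omega>0 .
\]
Hence $\Omega^{1/2}$ and $|\Omega'|^{1/2}$ are bounded admissible weights, uniformly in $t$ and $t_0$, and
\begin{equation}\label{Om1}
\Omega_t\le|\Omega'|,\qquad|\Omega''|\le C|\Omega'|,\qquad|\Omega'|\le C\Omega,\qquad(|c'|+2|b|)\Omega\le K^{-1}|\Omega'| .
\end{equation}
Moreover $\mu(x+t_0-t)\le C\jb x^{10/9}(1+t_0-t)^{-10/9}$, so
\begin{equation}\label{Om2}
\frac{\Omega^2}{|\Omega'|}\le C\sigma^{-2}\Omega\le C\sigma^{-4}(1+t_0-t)^{-10/9}.
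\end{equation}

{\em Step 3:} the momentum. The function $\Pi(t)=\Im\int\Omega\bar ww'\,dx$ is Lipschitz, and
\begin{align*}
\frac{d\Pi}{dt}&=\Im\int\Omega_t\bar ww'+\Im\int\overline{w_t}\,(2\Omega w'+\Omega'w)\\
&=\int\big(2c\Omega'-c'\Omega-2\Omega\Re b\big)|w'|^2+\Im\int\Omega_t\bar ww'\\
&\qquad+\Re\int(c\Omega''-\bar b\Omega')\overline{w'}w+\Im\int\bar G\,(2\Omega w'+\Omega'w).
\end{align*}
Put $\mathcal D=\int|\Omega'||w'|^2$. By \eqref{Om1}, the first integral is at most $-K^{-1}\mathcal D$. By \eqref{Om1} and \eqref{bern} with $\omega=|\Omega'|^{1/2}$, the next two are bounded by
\[
C\int|\Omega'||w||w'|\le C\Lambda^{-1}\mathcal D,
\]
and the last one by $C\mathcal D^{1/2}(\int\Omega^2|\Omega'|^{-1}|G|^2)^{1/2}$. We now fix $\Lambda$ so large that Lemma \ref{weights} applies to both weights and $C\Lambda^{-1}\le(2K)^{-1}$. From \eqref{G} and \eqref{Om2} we obtain
\[
\frac{d\Pi}{dt}\le C\int\frac{\Omega^2}{|\Omega'|}|G|^2\le C\mathcal A^2(1+t_0-t)^{-10/9}.
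\]
Since $|\Pi(0)|\le C\|z(0)\|_{H^1}^2$, integration over $[0,t_0]$ gives $\Pi(t_0)\le C\mathcal A^2$.

{\em Step 4:} conclusion. With $\omega=\Omega(t_0,\cdot)^{1/2}=(\mu\nu)^{1/2}$, the second inequality in \eqref{bern} gives $\|\omega w(t_0)\|_{H^{1/2}}\le C\mathcal A$. The function $\sigma/\omega$ belongs to $W^{1,\infty}$, so multiplication by it is bounded on $H^{1/2}$. Thus
\[
\|\sigma Pz(t_0)\|_{H^{1/2}}\le C\mathcal A .
\]
The hypotheses are invariant under $x\mapsto-x$, so the same bound holds for the multiplier $P^-$ with symbol $\chi(-\eta/(2\Lambda))$. Finally, $1-P-P^-$ is a convolution with a Schwartz function, whence $\|\sigma(1-P-P^-)z\|_{H^1}\le C\|\sigma z\|_2\le C\mathcal A$.
\end{proof}

\begin{proposition}\label{apriori}
Let $\psi$ be a solution of \eqref{Ph} on $[0,T]$ with $[\psi(t)]\le K$. Then
\[
\sup_{[0,T]}\|\sigma\phi\|_{H^{28}}\le C\|\psi_0\|_{H^{29}},
\]
where $C$ depends only on $h$ and $K$.
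\end{proposition}

\begin{proof}
We may assume that $T$ is finite. Let $n=28$, so that $X:=\sup_{[0,T]}\|\sigma\phi\|_{H^{n+1/2}}$ is finite. The function $z$ of Lemma \ref{normal}, with $\eps=0$, satisfies the hypotheses of Proposition \ref{key} with a constant depending only on $h$ and $K$. Multiplying \eqref{rem} by $\sigma(k)^{-2}$ and summing the squares, we get
\[
\|\sigma^{-2}F\|_2\le C\|\sigma\phi\|_{H^n}.
\]
By the definition of $z$ and \eqref{coef},
\begin{gather*}
\|\sigma z\|_2\le C\|\sigma\phi\|_{H^n},\qquad\|z(0)\|_{H^1}\le C\|\psi_0\|_{H^{n+1}},\\
\|\sigma\phi\|_{H^{n+1/2}}\le C\|\sigma z\|_{H^{1/2}}+C\|\sigma\phi\|_{H^n}.
\end{gather*}
Proposition \ref{key} and interpolation therefore give
\[
X\le C\|\psi_0\|_{H^{n+1}}+C\sup_{[0,T]}\|\sigma\phi\|_{H^n}\le C\|\psi_0\|_{H^{n+1}}+\frac12X+C\sup_{[0,T]}\|\phi\|_2 .
\]
We conclude by the conservation of mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainh}]
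By Lemma \ref{interp}, $K:=1+\sup_{v\in\cK}[v]$ is finite. Choose $\gamma>0$ so that $[\psi]<K$ whenever $\|\psi-v\|_*\le\gamma$ for some $v\in\cK$. If $\delta_0$ is small, Lemma \ref{interp} gives $[\psi_0]<K$. Let $\psi$ be the solution on $[0,T]$ provided by Proposition \ref{local}.

By Proposition \ref{apriori}, $\|\sigma\phi(t)\|_{H^{28}}\le CM$ on $[0,T]$. Lemma \ref{interp}, applied to $\psi(t)-v$, then gives
\[
\|\psi(t)-v\|_*\le C_1\|\psi(t)-v\|_2^{5/7}\qquad\text{for }t\in[0,T],\ v\in\cK,
\]
where $C_1$ depends only on $h$, $\cK$ and $M$. This proves \eqref{concl} on $[0,T]$. We decrease $\delta_0$ so that $C_1(2\delta_0)^{5/7}\le\gamma$. Then
\begin{equation}\label{improve}
t\in[0,T]\ \text{ and }\ \dist_{L^2}(\psi(t),\cK)\le\delta_0\quad\Longrightarrow\quad[\psi(t)]<K .
\end{equation}
If $T$ is finite, then $[\psi(T)]=K$, so $\dist_{L^2}(\psi(T),\cK)>\delta_0$. Hence the distance takes the value $\delta$ before time $T$, and the proof is complete.
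\end{proof}

\begin{remark}
The radial $L^2$-bound in $\R^3$ corresponds to the decay $|x|^{-1}$ for $\psi$, and by (h2) to the decay $|x|^{-2}$ for the coefficients. Proposition \ref{key} needs only $|x|^{-5/3}$. This margin pays for the loss of weight in Lemma \ref{interp}. It is also the reason why no weighted norm of $\psi_0$ is required.
\end{remark}

\section{Born-Infeld problem \texorpdfstring{\eqref{Pa}}{(Sa)} in the \texorpdfstring{$L^2$}{L2}-supercritical case}\label{BIsec}

From now on we assume (a0)--(a2) and that $p\ge4$ is even. Then $h(\zeta,\xi)=j(\xi)-\frac1p|\zeta|^p$ satisfies (h0)--(h2). The function $j(\xi)-\frac12|\xi|^2$ is nonnegative, convex and lower semicontinuous, and $Dj$ is a diffeomorphism of $\{|\xi|<\ell\}$ onto $\CC$. For both values of $\ell$ we have $j(\xi)\ge c_1|\xi|^q$, with some $c_1>0$ and $q>\max\{3,3p/5\}$.

We first collect the variational facts that we need, with proofs which cover all our operators; compare \cite{BaI,MZ1,MZ2}.

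\begin{lemma}\label{compact}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\psi_n\in H^1_r$ have finite $\Psi$, $\|\psi_n\|_2\to\rho>0$ and $\limsup E(\psi_n)\le m(\rho)$, then $\{\psi_n\}$ is bounded in $H^1$. If in addition $\psi_n\rightharpoonup\psi\ne0$, then $\psi\in\cG_\rho$ and $\psi_n\to\psi$ in $H^1$.
\item There is $\rho_*>0$ such that $\cG_\rho$ is empty for $\rho<\rho_*$, and is nonempty and compact in $H^1$ for $\rho\ge\rho_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the mass is bounded, the Gagliardo-Nirenberg inequality gives
\[
\|\psi\|_p^p\le C\|\nabla\psi\|_q^{3q(p-2)/(5q-6)},
\]
and the exponent is less than $q$. Hence a sequence with mass and energy bounded above has gradients bounded in $L^2\cap L^q$. By Morrey's inequality and the radial bound $|\psi(r)|\le Cr^{-1}\|\psi\|_{H^1}$, it is relatively compact in $L^\infty$, and so in $L^p$. In particular $E$ is weakly lower semicontinuous along it.

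Letting $\tau\to0$ in $\tau^{3/2}\varphi(\tau\,\cdot)$, with $\varphi\in\cC_0^\infty$, we see that $m(\rho)\le0$. Moreover, if $\psi\ne0$ has finite energy, then
\begin{equation}\label{dil}
\|\psi(\cdot/\tau)\|_2^2=\tau^3\|\psi\|_2^2,\qquad E(\psi(\cdot/\tau))<\tau^3E(\psi)\qquad\text{for }\tau>1 .
\end{equation}

(i) We have $E(\psi)\le m(\rho)\le0$ and $0<\|\psi\|_2\le\rho$. If $\|\psi\|_2<\rho$, then \eqref{dil} produces an element of $S_\rho$ with energy below $m(\rho)$. So $\psi\in\cG_\rho$, $\psi_n\to\psi$ in $L^2$ and $\Psi(\psi_n)\to\Psi(\psi)$. Both $\frac12\|\nabla\cdot\|_2^2$ and $\Psi-\frac12\|\nabla\cdot\|_2^2$ are weakly lower semicontinuous, so $\|\nabla\psi_n\|_2\to\|\nabla\psi\|_2$.

(ii) Let $\mathcal Z$ be the set of $\psi\in\bigcup_{\rho>0}S_\rho$ with $E(\psi)\le0$. It is nonempty, because
\begin{equation}\label{scal}
E\big(\tau\psi(\cdot/\tau)\big)=\tau^3\Psi(\psi)-\frac{\tau^{3+p}}p\|\psi\|_p^p .
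\end{equation}
For $\psi\in\mathcal Z$, the Gagliardo-Nirenberg inequality with exponent $10/3$ gives
\[
\frac p2\|\nabla\psi\|_2^2\le\|\psi\|_p^p\le C\|\psi\|_\infty^{p-10/3}\|\psi\|_2^{4/3}\|\nabla\psi\|_2^2 .
\]
Thus a sequence in $\mathcal Z$ with bounded mass stays away from $0$ in $L^\infty$, and its weak limits lie in $\mathcal Z$. It follows that $\rho_*:=\inf_{\mathcal Z}\|\cdot\|_2$ is attained and positive. For $\rho<\rho_*$ we have $E>0=m(\rho)$ on $S_\rho$. For $\rho\ge\rho_*$, \eqref{dil} shows that $S_\rho$ meets $\mathcal Z$, so there are minimizing sequences in $\mathcal Z$. By (i), each of them has a subsequence converging to a point of $\cG_\rho$.
\end{proof}

\begin{lemma}\label{regular}
For $\rho\ge\rho_*$, the set $\cG_\rho$ is bounded in every $H^s$ and $\sup_{u\in\cG_\rho}\|\nabla u\|_\infty<\ell$. Up to a constant phase, each $u\in\cG_\rho$ is positive and strictly decreasing in $r$, and it solves
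\begin{equation}\label{EL}
-\dv\big(a(|\nabla u|^2)\nabla u\big)=|u|^{p-2}u-\lambda u,\qquad
\lambda=\frac2{5\rho^2}\big(\|u\|_p^p-3m(\rho)\big)>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $v\ne0$ with $\Psi(v)<+\infty$ put $\tau=(\rho/\|v\|_2)^{2/5}$. Then $\tau v(\cdot/\tau)\in S_\rho$, and by \eqref{scal}
\[
\Psi(v)\ge\frac{\tau^p}p\|v\|_p^p+\tau^{-3}m(\rho),
\]
with equality at $v=u$. We apply this to $u+\theta(v-u)$, use the convexity of $\Psi$, and let $\theta\to0^+$. With $\lambda$ as in \eqref{EL} and $g=|u|^{p-2}u-\lambda u$, we get
\[
\Psi(v)-\Psi(u)\ge\jb{g,v-u}.
\]
Set $\Sigma(r)=-r\int_0^1\theta^2g(\theta r)\,d\theta$, so that $(r^2\Sigma)'=-r^2g$, and let $\xi=(Dj)^{-1}(\Sigma)$. Given $0<r_1<r_2$, choose $v$ with $v'=\xi$ on $(r_1,r_2)$, $v'=u'$ elsewhere, and $v=u$ for $r\ge r_2$. Then
\[
0\le\int_{r_1}^{r_2}\big(j(\xi)-j(u')-\Sigma\cdot(\xi-u')\big)r^2\,dr\le-\frac12\int_{r_1}^{r_2}|\xi-u'|^2r^2\,dr .
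\]
Hence $u'=(Dj)^{-1}(\Sigma)$, which is the integrated form of \eqref{EL}.

The following bounds are uniform on $\cG_\rho$. Since $\lambda\le C$ and $|u|\le C\jb r^{-1}$, we have $|\Sigma|\le C$. So $u'$ stays in a compact subset of $\{|\xi|<\ell\}$. Repeated differentiation of $u'=(Dj)^{-1}(\Sigma)$ bounds all derivatives of the even extension of $u$ on $[-1,1]$. For $r\ge1$, the equation $D^2j(u')u''=-g-\frac2rDj(u')$ gives $|u^{(l)}|\le C_l(|u|+|u'|)$ by induction. This proves the $H^s$-bounds.

By Gronwall's lemma, the integrated equation determines $u$ from $\lambda$ and $u(0)$. So $u$ is real after a change of phase. Since $|u|\in\cG_\rho$ is also of class $\cC^1$, a zero of $u$ would be a double zero and would force $u\equiv0$. Thus we may take $u>0$.

Finally, $u'j'(u')-j(u')+\frac1pu^p-\frac\lambda2u^2$ is nonincreasing in $r$ and tends to $0$. At a critical point of $u$ we therefore have $u^{p-2}\ge p\lambda/2>\lambda$, so this point is a strict local maximum. Hence $r=0$ is the only critical point.
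\end{proof}

The next lemma is needed only for part (iii) of Theorem \ref{main}. Its first step is a classical oscillation argument, cf.\ \cite{CGNT}.

\begin{lemma}\label{finite}
If $a$ is real analytic, then $\cG_\rho$ consists of finitely many orbits $\{e^{i\theta}u:\theta\in\R\}$.
\end{lemma}

\begin{proof}
Let $u\in\cG_\rho$ be positive. On real radial functions consider
\[
Lv=-r^{-2}\big(r^2j''(u')v'\big)'+\lambda v-(p-1)u^{p-2}v .
\]
Its essential spectrum is $[\lambda,+\infty)$, and by minimality its quadratic form is nonnegative on $u^\perp$. Differentiating the equation in $r$, and along the family $\tau u(\cdot/\tau)$, we find
\[
Lu'=-\frac2{r^2}\,a(|u'|^2)u',\qquad L(u-ru')=2\lambda u-pu^{p-1}.
\]
So the form is negative at $u'\in H^1_r$, and $L$ has exactly one negative eigenvalue.

Suppose that $Lw=0$ with $0\ne w\in H^1_r$. Then $w\perp u$, since otherwise the form would be negative at some $u'+\theta w\in u^\perp$. As $w$ decays exponentially, the second identity then gives $w\perp u^{p-1}$. By Sturm's theorem the second eigenfunction $w$ changes sign exactly once, at some $r_0$. Hence $wu\,(u^{p-2}-u(r_0)^{p-2})$ has constant sign and zero integral, a contradiction. Thus $L:H^4_r\to H^2_r$ is invertible.

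By the analytic implicit function theorem, the real radial solutions of the equation in \eqref{EL} near $(\lambda,u)\in\R\times H^4_r$ form an analytic curve $\beta\mapsto(\beta,u_\beta)$. By Lemmas \ref{compact} and \ref{regular}, the set of positive ground states is compact in $H^4_r$, and $\lambda$ is continuous on it.

If this set is infinite, choose among its accumulation points one, $u$, with the largest $\lambda$. Then $\|u_\beta\|_2=\rho$ along a sequence $\beta\to\lambda$ with $\beta\ne\lambda$, and by analyticity for all $\beta$ near $\lambda$. Consequently
\[
\frac d{d\beta}E(u_\beta)=-\beta\jb{u_\beta,\partial_\beta u_\beta}=0 .
\]
So all these $u_\beta$ are positive ground states, and each is an accumulation point. This contradicts the maximality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on $\rho_*$ is Lemma \ref{compact}(ii). Since $\bar\psi(-t)$ solves the same equation as $\psi(t)$ and $\cG_\rho$ is invariant under conjugation, it suffices to consider $t\ge0$. By Lemma \ref{regular}, Theorem \ref{mainh} applies to $\cK=\cG_\rho$, and we may assume $\delta_0\le\rho/2$. For $\delta<\delta_0$, let $[0,T]$ be the interval given by that theorem at the level $\delta_0$. On it $\dist_{L^2}(\psi(t),\cG_\rho)\le\delta_0$, with equality at $T$ if $T$ is finite.

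Fix $\eps_1\in(0,\delta_0)$. We claim that, if $\delta$ is small enough,
\begin{equation}\label{claim}
\dist_{H^1}(\psi(t),\cG_\rho)<\eps_1\qquad\text{for all }t\in[0,T].
\end{equation}
Otherwise there are data $\psi_n(0)\to u$ in $L^2$, bounded in $H^{30}$, and times $t_n\in[0,T_n]$ at which \eqref{claim} fails. By interpolation the data converge in $H^3$, and hence in $H^1\cap W^{1,\infty}$. The conservation laws give
\[
\|\psi_n(t_n)\|_2\to\rho,\qquad E(\psi_n(t_n))\to m(\rho).
\]
Since $\cG_\rho$ is compact, every weak limit of $\psi_n(t_n)$ is within $L^2$-distance $\rho/2$ of $\cG_\rho$, and so it is nonzero. By Lemma \ref{compact}(i), a subsequence converges in $H^1$ to a point of $\cG_\rho$. This contradiction proves \eqref{claim}.

Since $\eps_1<\delta_0$, \eqref{claim} forces $T=+\infty$. By \eqref{improve}, $[\psi(t)]<K$ for all $t\ge0$. This gives the gradient bound in (i), and the remaining assertions of (i) follow from Proposition \ref{local}. For $\eps_1$ small, (ii) follows from \eqref{claim} and \eqref{concl}.

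If $a$ is analytic, Lemma \ref{finite} shows that the orbits in $\cG_\rho$ are at positive distance from each other. The curve $t\mapsto\psi(t)$ is continuous in $H^1$ and starts near $u$. For small $\eps_1$ and $\delta$ it therefore stays within $\eps_1$ of the orbit of $u$, and (iii) follows from \eqref{concl}.
\end{proof}

\begin{remark}
Radial symmetry is used in two essential ways. It turns the mass bound into spatial decay. It also makes every ray of the linearized equation escape to infinity, however close $|\nabla u|$ comes to $1$, whereas nonradial rays might be trapped. Note also that we do not prove convergence of $\psi(t)$ to a standing wave as $t\to\pm\infty$.
\end{remark}

\end{document}
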